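\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\newcommand{\R}{\mathbb R}
\newcommand{\calM}{\mathcal M}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calU}{\mathcal U}
\newcommand{\calW}{\mathcal W}
\newcommand{\Sig}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the end addition theorem for constant mean curvature surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazzeo, Pacard and Pollack proved that a half Delaunay surface with small necks can be attached at any point of a nondegenerate constant mean curvature surface, and that the new surface is nondegenerate. We give a short proof of this theorem, for both unduloids and nodoids. By Plancherel's theorem, the Jacobi operator of a Delaunay surface with small necks can be treated as a perturbation of that of the cylinder, uniformly in the necksize. Existence and nondegeneracy then follow from a single contraction argument.
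\end{abstract}

\section{Introduction}

By a CMC surface we mean a connected, complete, properly immersed surface $\Sig$ in $\R^3$, of finite topology, whose principal curvatures with respect to a unit normal $N$ have average $H=1$. It is {\it Alexandrov embedded} if it bounds a properly immersed three-manifold $Y$ into which $N$ points, cf.\ \cite{GKS}. We write $\calM_{g,k}$ for the set of Alexandrov embedded CMC surfaces with genus $g$ and $k$ ends.

Korevaar, Kusner and Solomon \cite{KKS} showed that each end of such a surface converges exponentially, with all derivatives, to an embedded Delaunay surface; thus it bounds a solid tube in $Y$. Kusner, Mazzeo and Pollack \cite{KMP} deduced that $\calM_{g,k}$ is a $3k$-dimensional manifold near any surface with the following property. Here $\calJ=\Delta_\Sig+|A_\Sig|^2$ is the Jacobi operator, and a Jacobi field is a solution of $\calJ u=0$.

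\begin{definition}
A CMC surface is nondegenerate if the only Jacobi field tending to zero along every end is $u=0$.
\end{definition}

The first examples with more than two ends are due to Kapouleas \cite{Ka}, who perturbed approximate solutions. Mazzeo and Pacard \cite{MP} produced nondegenerate examples by matching Cauchy data. With the same method, Mazzeo, Pacard and Pollack obtained the following result, which is the main theorem of \cite{MPP}.

\begin{theorem}\label{th:1}
Suppose that $\Sig\in\calM_{g,k}$ is nondegenerate and $p\in\Sig$. For all small $\e>0$, a half Delaunay surface with parameter $\e$ can be glued to $\Sig$ at $p$, giving a one-parameter family of nondegenerate surfaces $\Sig_\e(p)\in\calM_{g,k+1}$.
\end{theorem}

Their full result also allows nodoid ends, and asserts smooth dependence on $(p,\e)$. We prove all of this as Theorem~\ref{th:2} below.

The argument in \cite{MPP} starts from the analysis of degenerating Delaunay surfaces in \cite{MP}. It solves two nonlinear boundary value problems, one of them after a correction by the Green function of $\calJ$, and a third fixed point problem matches the solutions. Nondegeneracy requires a separate blow-up argument. More recently, loop group methods have been used to attach Delaunay ends to a sphere or a minimal $n$-noid \cite{T1,T2,Ra}, but those papers do not treat a general $\Sig$.

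\medskip

Our proof takes place on the fixed surface $\Sig-\{p\}$, with cylindrical coordinates $(s,\theta)$ near $p$. It rests on the following observation. Up to a conformal factor, the Jacobi operator of a Delaunay surface is $\del_s^2+\del_\theta^2+V$ with $0\le V\le 2-4\e$. The gap between the eigenvalues $1$ and $4$ of $-\del_\theta^2$ has length $3$, which exceeds the oscillation of $V$. Hence, for suitable $\delta\in(1,2)$, this operator is bounded below on $e^{-\delta s}L^2$, whatever the shape of $V$.

The same weight controls the rest of the problem. Since $\delta>1$, the perturbation decays faster than the necks can shrink, so the nonlinear terms are uniformly bounded. Since $\delta<2$, joining the two surfaces by a cutoff function makes a small error. Finally, every decaying Jacobi field of the new surface lies in the weighted space, where the linearized operator has already been inverted. We therefore need no boundary value problems, Green function, catenoidal limit or blow-up argument.

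Several ingredients are borrowed. Weights between $1$ and $2$ were used for this purpose in \cite{MP}, and Killing fields are used in \cite{MPP} to normalize a $1$-jet at $p$. Our treatment of the original ends of $\Sig$ follows the deficiency space method of \cite{MPU,KMP}. The use of a spectral gap in exponentially weighted $L^2$ spaces is familiar from the theory of inertial manifolds \cite{Mi,Ze}, and slowly varying cutoffs are standard in gluing. We prove what we need in each case. Apart from the theorem of \cite{KKS} quoted above, the proof uses only standard elliptic theory and Floquet theory.

\medskip

Delaunay surfaces are treated in \S 2, where the uniform estimate is Proposition~\ref{pr:gap}. In \S 3 we invert the linearized operator on $\Sig-\{p\}$, and in \S 4 we attach the end. We do not revisit the applications to conformal structures in the second part of \cite{MPP}.

\section{Delaunay surfaces and their Jacobi operators}

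On $\R\times S^1$, or on a half-cylinder, put $\Delta_0=\del_s^2+\del_\theta^2$ and $H^m_\beta=e^{-\beta s}H^m$, where $H^m$ is the usual Sobolev space; also $L^2_\beta=H^0_\beta$. A bound $O(\cdot)$ for a function of $(s,\theta)$ is understood to hold for each of its derivatives as well. For a differential operator, it refers to the coefficients. We fix a smooth function $\chi:\R\to[0,1]$ which is $0$ on a neighbourhood of $(-\infty,0]$ and $1$ on a neighbourhood of $[1,\infty)$.

\subsection{The Delaunay family}

Let $\rho>0$, $z$ and $\phi$ be functions of $s$ which satisfy
\begin{equation}\label{eq:ode}
\rho'=\rho\cos\phi,\qquad z'=\rho\sin\phi,\qquad \phi'=2\rho-\sin\phi .
\end{equation}
Then $D=(\rho e^{i\theta},z)$ is an immersion with metric $\rho^2(ds^2+d\theta^2)$, normal $(-e^{i\theta}\sin\phi,\cos\phi)$ and principal curvatures $\phi'/\rho$ and $(\sin\phi)/\rho$. Thus $H=1$. The quantity
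\[
\e=\rho\sin\phi-\rho^2\le 1/4
\]
is constant. When $\e\ne0$ we call $D$, or its composition with a rigid motion, a Delaunay surface with parameter $\e$. It is an unduloid if $\e>0$, the cylinder being $\e=1/4$, and a nodoid if $\e<0$. In the notation of \cite{MPP}, $\e=\tau|\tau|/4$.

The function $y=\rho^2$ satisfies $(y')^2=4y\,(y-(y+\e)^2)$. Substituting $2y=1-2\e+\sqrt{1-4\e}\,\cos t$, we find that $\rho$ and $e^{i\phi}$ have period
\[
T(\e)=\int_0^{2\pi}\left(2-4\e+2\sqrt{1-4\e}\,\cos t\right)^{-1/2}dt .
\]
This integral is even in $\sqrt{1-4\e}$, so $T$ is smooth up to and including $\e=1/4$. Since $2z'=\sin^2\phi-(\cos\phi)'$, the height $z$ gains a positive amount in each period, and $D$ is proper.

The Jacobi operator of $D$, multiplied by $\rho^2$, is $P=\Delta_0+V$, where
\begin{equation}\label{eq:V}
V=(\phi')^2+\sin^2\phi=2\sin^2\phi-4\e,\qquad\mbox{so that}\qquad 0\le V\le 2-4\e .
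\end{equation}

\subsection{The uniform estimate}

\begin{proposition}\label{pr:gap}
Let $6/5\le\delta\le5/4$, and let $V$ be any function on $\R\times S^1$ which is bounded in $C^2$ and satisfies $0\le V\le 11/5$. Then
\[
\|w\|_{H^4_\delta}\le C\,\|(\Delta_0+V)w\|_{H^2_\delta}\qquad\mbox{for all } w\in H^4_\delta(\R\times S^1),
\]
where $C$ depends only on a bound for $\|V\|_{C^2}$.
\end{proposition}

\begin{pf}
The operator $e^{\delta s}(\Delta_0+1)e^{-\delta s}$ multiplies $e^{i\xi s+ij\theta}$ by $b_j-\xi^2-2i\delta\xi$, where $b_j=\delta^2+1-j^2$. We have
\[
|b_j-\xi^2-2i\delta\xi|^2=b_j^2+\xi^4+2(\delta^2-1+j^2)\xi^2\ge b_j^2 ,
\]
and $|b_j|\ge\min\{\delta^2,3-\delta^2\}\ge7/5$ for every integer $j$. Since $|V-1|\le6/5$, Plancherel's theorem gives
\[
\|(\Delta_0+V)w\|_{L^2_\delta}\ge\left(\tfrac75-\tfrac65\right)\|w\|_{L^2_\delta}.
\]
Interior elliptic estimates on bands of unit length give the stated norms.
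\end{pf}

In the rest of \S 2 the Delaunay surface $D$ is fixed, and constants may depend on it.

\subsection{Jacobi fields and growth rates}

Let $\calW$ be the six-dimensional space of solutions of $Pu=0$ which involve only the modes $e^{ij\theta}$ with $|j|\le1$. The Wronskian $\int_{S^1}(h\,\del_s\tilde h-\tilde h\,\del_sh)\,d\theta$ is independent of $s$ and is a nondegenerate pairing on $\calW$.

We place $D$ in a family $D_a$, for $a$ near $0$ in $\R^8$. Two parameters vary the initial values $\rho(0)$ and $\phi(0)$, which changes $\e$ to some $\e_a$. The other six apply a rigid motion. Finally we replace $s$ by $sT(\e_a)/T(\e)$. Thus $D_a$ is smooth in $(a,s,\theta)$, and its differential is periodic in $s$ with a period independent of $a$.

\begin{lemma}\label{le:W}
The normal components of the first variations of $D_a$ at $a=0$ fill out $\calW$. Elements of $\calW$ grow at most linearly, and no nonzero element tends to $0$ as $s\to\infty$.
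\end{lemma}

\begin{pf}
These normal components are Jacobi fields and involve only the modes $|j|\le1$. A variation $(\dot\rho,\dot z,\dot\phi)$ through solutions of (\ref{eq:ode}) gives
\[
u=\dot z\cos\phi-\dot\rho\sin\phi,\qquad u'=\rho\dot\phi-\phi'(\dot\rho\cos\phi+\dot z\sin\phi).
\]
So $u(0)$ and $u'(0)$ can be prescribed freely, which accounts for $j=0$. Translations and rotations transverse to the axis give $\sin\phi$ and $z\sin\phi+\rho\cos\phi$, multiplied by $\cos\theta$ or $\sin\theta$. These two functions of $s$ have Wronskian $2\e\ne0$, which accounts for $|j|=1$.

Each variation of $D_a$ has periodic differential, so it grows at most linearly. For each $j$ the two Floquet multipliers of $\del_s^2+V-j^2$ have product $1$. Hence for $|j|\le1$ both have modulus $1$, and no nonzero solution decays.
\end{pf}

Write the moduli of these multipliers as $e^{\pm\gamma_jT}$, with $\gamma_j\ge0$, and put $\gamma(\e)=\inf_{j\ge2}\gamma_j$. If $c^2=j^2-2+4\e$ is positive, then by (\ref{eq:V}) the solution with $u(0)=1$, $u'(0)=0$ is at least $\cosh cs$. Therefore
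\begin{equation}\label{eq:gamma}
\gamma_j^2\ge j^2-2+4\e .
\end{equation}
In particular, $\gamma$ is locally a minimum of finitely many continuous functions, and so is continuous.

\begin{definition}
The parameter $\e$ is admissible if $\gamma(\e)>0$. An end of a CMC surface is admissible if it has a parametrization $D+O(e^{-\alpha s})$ on a half-cylinder, where $\alpha>0$ and $D$ is a Delaunay surface with admissible parameter.
\end{definition}

By (\ref{eq:gamma}), every nonzero $\e\in(-1/2,1/4]$ is admissible. So by \cite{KKS} all ends of surfaces in $\calM_{g,k}$ are admissible. The nodoids with $\tau>\tau_*$ allowed in \cite{MPP} are admissible by the definition of $\tau_*$.

\subsection{Mapping properties for fixed necksize}

\begin{lemma}\label{le:iso}
If $0<\beta<\gamma(\e)$, then $P:H^{m+2}_\beta(\R\times S^1)\to H^m_\beta(\R\times S^1)$ is an isomorphism for every $m\ge0$.
\end{lemma}

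\begin{pf}
We must invert the operators $(\del_s-\beta)^2+V-j^2$ on $L^2(\R)$, uniformly in $j$. When $j^2\ge\beta^2+\max V+1$, the Lax--Milgram lemma gives an inverse of norm at most $1$. For each of the finitely many other $j$, the Floquet exponents have real parts $\beta\pm\gamma_{|j|}\ne0$. So there is a Green kernel which decays exponentially off the diagonal, and no solution of the homogeneous equation lies in $L^2$ except $0$. Elliptic regularity completes the proof.
\end{pf}

\begin{lemma}\label{le:asym}
Suppose that $\e$ is admissible, that $L=P+O(e^{-\alpha s})$ is a second order elliptic operator on $[0,\infty)\times S^1$, with $\alpha>0$, and that $Lu=0$.
\begin{itemize}
\item[(i)] If $u\in L^2_{-\beta}$, where $0<\beta<\gamma(\e)$ and $2\beta\le\alpha$, then $u=h+O(e^{-\beta s})$ for some $h\in\calW$.
\item[(ii)] If $u\to0$ as $s\to\infty$, then $u=O(e^{-\beta s})$ for every $\beta<\gamma(\e)$.
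\end{itemize}
\end{lemma}

\begin{pf}
Suppose that $u\in L^2_{\beta'}$, and that $0<\beta<\gamma(\e)$ and $|\beta'|\le\beta\le\beta'+\alpha$. By interior estimates, $P(\chi u)\in H^m_\beta(\R\times S^1)$ for all $m$. Lemma~\ref{le:iso} gives $v\in\bigcap_mH^m_\beta$ with $Pv=P(\chi u)$. Then $h=\chi u-v$ solves $Ph=0$ on the whole cylinder, and $|h|\le Ce^{\beta|s|}$. Since $\beta<\gamma(\e)$, its modes with $|j|\ge2$ vanish, so $h\in\calW$. Taking $\beta'=-\beta$ proves (i).

If $u\to0$, then $h=0$ by Lemma~\ref{le:W}, so the weight improves from $\beta'$ to $\beta$. Starting from a small negative $\beta'$ and repeating finitely many times proves (ii).
\end{pf}

\section{The linear analysis of the punctured surface}

Let $X:\Sig\to\R^3$ be a nondegenerate CMC surface with admissible ends $E_1,\ldots,E_k$, and let $p\in\Sig$. On $E_\ell=[0,\infty)\times S^1$ we have $X=D_\ell+O(e^{-\alpha s})$, where $D_\ell$ has parameter $\e_\ell$. We start the ends far enough out that $X-D_\ell$ is small in $C^2$.

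\subsection{Coordinates and function spaces}

Choose Euclidean coordinates with $X(p)=0$ and $N(p)=(0,0,-1)$. There is an isothermal coordinate $\zeta=e^{-s+i\theta}$ centered at $p$ such that
\begin{equation}\label{eq:X}
X=(\zeta,0)+O(e^{-2s})\qquad\mbox{on } E_0=\{s\ge s_0\},
\end{equation}
for some $s_0>0$. We regard $E_0$ as a further end of $M=\Sig-\{p\}$, disjoint from the others. Fix a metric on $M$ which equals $ds^2+d\theta^2$ on all $k+1$ ends.

Let $\rho_0^2$ be the ratio of the area element of $X$ to that of this metric. Then $L_0=\rho_0^2\calJ$ is formally self-adjoint on $M$. It equals $\Delta_0+O(e^{-2s})$ on $E_0$. On $E_\ell$, $\ell\ge1$, it differs by $O(e^{-\alpha s})$ from the operator $P$ of $D_\ell$.

Fix $\delta\in[6/5,5/4]$, and $\mu>0$ with $2\mu<\alpha$ and $\mu<\gamma(\e_\ell)$ for $\ell=1,\ldots,k$. Let $\omega$ be a smooth positive function equal to $e^{\delta s}$ on $E_0$ and to $e^{\mu s}$ on the other ends, and set
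\[
H^m_*=\omega^{-1}H^m(M).
\]

To move the original ends we use the families of \S 2.3. For small $a=(a_1,\ldots,a_k)\in\R^{8k}$, define
\[
Z_a=\chi(s)\,(D_{\ell,a_\ell}-D_\ell)\quad\mbox{on }E_\ell,\ \ell\ge1,\qquad Z_a=0\quad\mbox{elsewhere},
\]
and put $\dot Z_a=\frac{d}{dt}Z_{ta}|_{t=0}$. On each $E_\ell$, the function $N\cdot\dot Z_a$ is exponentially close to an element of the corresponding space $\calW$. By Lemma~\ref{le:W} these $k$ elements can be prescribed freely. In particular
\[
\Lambda_0(a,w)=L_0(w+N\cdot\dot Z_a)
\]
is a bounded operator from $\R^{8k}\times H^4_*$ to $H^2_*$.

\subsection{Mapping properties of $\Lambda_0$}

The nondegeneracy of $\Sig$ enters only through the next lemma.

\begin{lemma}\label{le:van}
Suppose that $L_0u=0$ on $M$, that $u=O(e^{-\mu s})$ on $E_1,\ldots,E_k$, and that $u=O(e^{\delta s})$ on $E_0$. Then $u=0$.
\end{lemma}

\begin{pf}
Since $|u|\le C|\zeta|^{-\delta}$, the function $u$ is locally integrable on $\Sig$. Let $\psi\in C_c^\infty(\Sig)$. Combining the vertical translation with the two horizontal rotations, we find a Killing field whose normal component $\kappa$ has the same value and gradient at $p$ as $\psi$. Then $\calJ\kappa=0$, $\kappa$ grows at most linearly, and $\psi-\kappa=O(e^{-2s})$ on $E_0$. As $\delta<2$, Green's formula has no boundary terms on any end, and
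\[
\int_\Sig u\,\calJ\psi=\int_Mu\,L_0(\psi-\kappa)=0 .
\]
So $u$ is a weak, hence smooth, Jacobi field on all of $\Sig$. It decays along every end of $\Sig$ and therefore vanishes.
\end{pf}

\begin{proposition}\label{pr:lim}
There is a subspace $\calK\subset\R^{8k}$, independent of $\delta$, such that $\Lambda_0:\calK\times H^4_*\to H^2_*$ is an isomorphism.
\end{proposition}

\begin{pf}
Apply Lemma~\ref{le:iso} far out on $E_1,\ldots,E_k$, Proposition~\ref{pr:gap} with $V=0$ far out on $E_0$, and interior estimates elsewhere. For some compact $\Omega\subset M$ this gives
\[
\|w\|_{H^4_*}\le C\left(\|L_0w\|_{H^2_*}+\|w\|_{H^3(\Omega)}\right).
\]
Hence $L_0(H^4_*)$ is closed, and so is its finite dimensional extension $\Lambda_0(\R^{8k}\times H^4_*)$.

A functional annihilating the latter space is a distribution $u\in\omega H^{-2}(M)$ with $L_0u=0$. By interior estimates, $u\in\omega H^m(M)$ for all $m$. By Lemma~\ref{le:asym}(i), $u=h_\ell+O(e^{-\mu s})$ on $E_\ell$, $\ell\ge1$, with $h_\ell\in\calW$. Now $\int_Mu\,L_0(N\cdot\dot Z_a)=0$ for all $a$. By Green's formula, this says that $h_\ell$ has zero Wronskian with every element of $\calW$. So each $h_\ell=0$, and $u=0$ by Lemma~\ref{le:van}. Thus $\Lambda_0$ is onto.

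Lemma~\ref{le:van} also shows that $\Lambda_0$ is injective on $\{0\}\times H^4_*$. We may therefore take for $\calK$ any complement to the projection of $\ker\Lambda_0$ in $\R^{8k}$.

Finally, if $(a,w)\in\ker\Lambda_0$, then near $p$ the function $w$ is a Jacobi field bounded by $C|\zeta|^\delta$. It extends smoothly across $p$ and, since $\delta>1$, vanishes there to second order. So $\ker\Lambda_0$ does not depend on $\delta$.
\end{pf}

\section{Attaching the end}

We can now state and prove the full result.

\begin{theorem}\label{th:2}
Let $\Sig$ be a nondegenerate CMC surface with $k$ ends, all admissible, and let $p_0\in\Sig$. There are a neighbourhood $\calU$ of $p_0$, a number $\e_0>0$ and a smooth family of CMC surfaces $\Sig_\e(p)$, for $p\in\calU$ and $0<|\e|<\e_0$, with the following properties.
\begin{itemize}
\item[(i)] $\Sig_\e(p)$ is an immersion of $\Sig-\{p\}$ with $k+1$ admissible ends. As $\e\to0$ it converges smoothly to $\Sig$ on compact subsets of $\Sig-\{p\}$, and the Delaunay models of its $k$ original ends converge to those of $\Sig$.
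\item[(ii)] On a punctured disk about $p$ of radius comparable to $|\e|^{1/2}$, it is a normal graph over a half Delaunay surface with parameter $\e$, whose axis is the normal line to $\Sig$ at $p$. The graph function decays exponentially and tends uniformly to $0$ with $\e$.
\item[(iii)] $\Sig_\e(p)$ is nondegenerate.
\item[(iv)] If $\Sig\in\calM_{g,k}$ and $\e>0$, then $\Sig_\e(p)\in\calM_{g,k+1}$.
\end{itemize}
\end{theorem}

Smoothness refers to the data which parametrize the moduli space, cf.\ \cite{KMP}. After pulling back to a fixed surface, the Delaunay models of the ends vary smoothly, and the remainder varies smoothly in an exponentially weighted Sobolev space. By (i), (ii) and the classical limit of the Delaunay family, $\Sig_\e(p)$ tends to the union of $\Sig$ and a string of unit spheres issuing from $p$.

Until Step 3 the point $p$ is fixed. We assume that $|\e|\le1/20$ is small, and $C$, $c$ denote positive constants independent of $\e$.

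\subsection{Step 1: construction of the surface}

Put $r=|\e|^{1/2}$ and $S=-\log r$. Let $D$ be the Delaunay surface with parameter $\e$ given by
\[
\rho(S)=r,\qquad z(S)=0,\qquad \sin\phi(S)=r+\e/r,\qquad\cos\phi(S)<0,
\]
and let $V$ be its potential. Since $|\rho'|\le\rho$, the radius $\rho$ is comparable to $r$ for $S\le s\le S+4$. There $\sin\phi=\rho+\e/\rho=O(r)$, so $\cos\phi=-1+O(r^2)$, and (\ref{eq:ode}) gives
\begin{equation}\label{eq:D}
D=(\zeta,0)+O(r^2),\qquad V=O(r^2)\qquad\mbox{for }S\le s\le S+4 .
\end{equation}
With $\chi_S=\chi(s-S)$, define the approximate solution by
\[
X_\e=(1-\chi_S)X+\chi_SD\quad\mbox{on }E_0,\qquad X_\e=X\quad\mbox{on }M-E_0 .
\]
Let $N_\e$, $\rho_\e$ and $L_\e$ be defined for $X_\e$ as $N$, $\rho_0$ and $L_0$ were for $X$. By (\ref{eq:X}) and (\ref{eq:D}), $X_\e/r$ is within $O(r)$ of the flat annulus $(\zeta/r,0)$ on the band $S\le s\le S+1$. By scaling,
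\begin{equation}\label{eq:band}
H(X_\e)=O(1),\qquad L_\e=\Delta_0+O(r)\qquad\mbox{on this band.}
\end{equation}
Off the band, $H(X_\e)=1$. On all of $E_0$ we have
\begin{equation}\label{eq:geom}
\rho_\e\ge c\,e^{-s},\qquad \rho_\e^{-1}\del X_\e=O(1),\qquad\del\log\rho_\e=O(1),\qquad N_\e=O(1),
\end{equation}
where $\del=(\del_s,\del_\theta)$. For $s\le S+1$ this follows from (\ref{eq:X}) and (\ref{eq:D}). For $s\ge S+1$ it follows from (\ref{eq:ode}), because $(\log\rho)'\ge-1$ and $\rho\le2$.

We wish to find a zero of
\[
F_\e(a,w)=2\rho_\e^2\left(H(X_\e+Z_a+wN_\e)-1\right),\qquad(a,w)\in\calK\times H^4_* .
\]
By (\ref{eq:band}), $F_\e(0)$ is $O(r^2)$ and is supported in the band, where $\omega$ is comparable to $r^{-\delta}$. Hence
\begin{equation}\label{eq:err}
\|F_\e(0)\|_{H^2_*}\le C\,r^{2-\delta}.
\end{equation}

\begin{lemma}\label{le:nonlin}
On a ball about $0$ in $\calK\times H^4_*$, of radius independent of $\e$, $F_\e$ is a smooth map into $H^2_*$ whose second derivative is bounded independently of $\e$.
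\end{lemma}

\begin{pf}
Only the ends need discussion. For an immersion $f$ of a half-cylinder, write $[f]=(\del f,\del^2f)$. Then $H(f)=\Phi([f])$, where $\Phi$ is homogeneous of degree $-1$ and is smooth wherever $\del f$ has rank two. Consequently
\begin{equation}\label{eq:taylor}
\rho_\e^2\left(H(f+v)-H(f)\right)=\left(\int_0^1d\Phi\left(\frac{[f]}{\rho_\e}+t\,\frac{[v]}{\rho_\e}\right)dt\right)\cdot[v].
\end{equation}
Let $B$ be the space of functions whose $H^2$ norms on bands of unit length are uniformly bounded. It is a Banach algebra contained in $L^\infty$, smooth functions act smoothly on it by composition, and it acts boundedly on each $H^2_\beta$ by multiplication.

On $E_0$ take $f=X_\e$ and $v=wN_\e$. By (\ref{eq:geom}), $[f]/\rho_\e$ is bounded in $B$. Since $\del f/\rho_\e$ has area element $1$, its values lie in a fixed compact subset of the domain of $\Phi$. The linear map $w\mapsto[v]$ is uniformly bounded from $H^4_\delta$ to $H^2_\delta$. Because $\rho_\e^{-1}\le Ce^{\delta s}$, the map $w\mapsto[v]/\rho_\e$ is uniformly bounded from $H^4_\delta$ to $B$. The assertion on $E_0$ now follows from (\ref{eq:taylor}).

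On $E_\ell\cap\{s\ge1\}$, $\ell\ge1$, nothing depends on $\e$. Take $f=D_{\ell,a_\ell}$ and $v=X-D_\ell+wN\in H^4_\mu$. Then $H(f)=1$, and $[f]$ depends smoothly on $a$ in $B$ because its period is fixed. So (\ref{eq:taylor}) applies again.
\end{pf}

\begin{lemma}\label{le:inv}
For small $\e$, the derivative $\Lambda_\e=dF_\e(0):\calK\times H^4_*\to H^2_*$ is invertible, and $\|\Lambda_\e^{-1}\|\le C$.
\end{lemma}

\begin{pf}
Since $H(X_\e)$ is constant on the support of $\dot Z_a$, the tangential part of $\dot Z_a$ does not contribute, and $\Lambda_\e(a,w)=L_\e(w+N\cdot\dot Z_a)$. For $0\le t\le1$ let $\Lambda^t=(1-t)\Lambda_0+t\Lambda_\e$. This operator equals $\Lambda_0$ outside $E_0\cap\{s\ge S\}$. By (\ref{eq:D}) and (\ref{eq:band}),
\[
\Lambda^t=\Delta_0+t\chi_SV+O(r)\qquad\mbox{on }E_0\cap\{s\ge S/2\}.
\]
By (\ref{eq:ode}) and (\ref{eq:V}), Proposition~\ref{pr:gap} applies to the potential $t\chi_SV$ with a constant independent of $t$ and $\e$.

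Let $\eta=\chi(2s/S-1)$ on $E_0$ and $\eta=0$ elsewhere. The commutator of $\Lambda^t$ with $\eta$ has norm at most $C/S$. Applying Proposition~\ref{pr:lim} to $(a,(1-\eta)w)$ and Proposition~\ref{pr:gap} to $\eta w$, we obtain
\begin{align*}
\|(a,w)\|&\le C\|\Lambda^t(a,(1-\eta)w)\|+C\|\Lambda^t(0,\eta w)\|+Cr\|w\|\\
&\le C\|\Lambda^t(a,w)\|+C(r+1/S)\|w\| .
\end{align*}
For small $\e$ the last term can be absorbed on the left. As $\Lambda_0$ is invertible, the method of continuity proves the lemma.
\end{pf}

By these two lemmas, there is a radius $R$, independent of $\e$, such that $\|I-\Lambda_\e^{-1}dF_\e\|\le1/2$ on the closed ball of radius $R$. By (\ref{eq:err}), $I-\Lambda_\e^{-1}F_\e$ is a contraction of this ball into itself when $\e$ is small. So $F_\e$ has exactly one zero $(a,w)$ in the ball, and
\begin{equation}\label{eq:sol}
\|(a,w)\|\le C\,r^{2-\delta},\qquad dF_\e(a,w)\ \mbox{is invertible}.
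\end{equation}
We define $\Sig_\e(p)$ to be the immersion $X_\e+Z_a+wN_\e$ obtained with $\delta=6/5$.

The function $w$ is exponentially small in $C^{2,1/2}$ along the ends, and it solves a quasilinear elliptic equation. Schauder estimates bound all of its derivatives, and by interpolation they all decay exponentially. Thus the ends of $\Sig_\e(p)$ are asymptotic to $D$ and to the $D_{\ell,a_\ell}$, and the immersion is complete and proper. These ends are admissible, by (\ref{eq:gamma}) and the continuity of $\gamma$. Together with (\ref{eq:sol}), this proves (i) and (ii).

\subsection{Step 2: absence of decaying Jacobi fields}

Let $\tilde N$ and $\tilde\calJ$ be the normal and the Jacobi operator of $\Sig_\e(p)$. Suppose that $\tilde\calJ u=0$ and that $u$ tends to $0$ along every end. On $E_0$ we have $\gamma(\e)^2\ge9/5>\delta^2$ by (\ref{eq:gamma}). On the other ends, the strict inequalities $\gamma(\e_\ell)>\mu$ survive the small changes in the parameters and in the scale of $s$. Hence Lemma~\ref{le:asym}(ii) shows that $u\in H^4_*$.

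By (\ref{eq:geom}) and (\ref{eq:sol}), $N_\e\cdot\tilde N\ge1/2$, so $v=u/(N_\e\cdot\tilde N)$ also lies in $H^4_*$. The variation $vN_\e$ of $\Sig_\e(p)$ has normal component $u$, and its tangential component does not change the constant mean curvature. Therefore
\[
dF_\e(a,w)(0,v)=\rho_\e^2\,\tilde\calJ u=0 .
\]
By (\ref{eq:sol}), $v=0$. This proves (iii).

\subsection{Step 3: dependence on the parameters}

Make the choices of \S 3 at $p_0$. For $p$ near $p_0$, choose diffeomorphisms $\Psi_p$ of $\Sig$, smooth in $p$ and supported in a fixed disk, with $\Psi_{p_0}=\mathrm{id}$ and $\Psi_p(\zeta)=\zeta(p)+c_p\zeta$ on $E_0$. For the right choice of $c_p>0$, the immersion $X\circ\Psi_p$ satisfies (\ref{eq:X}) in Euclidean coordinates which depend smoothly on $p$. We use it in place of $X$. The function spaces are then fixed, and $\Lambda_0$ depends continuously on $p$. So the same $\calK$ and the same constants serve for all $p$ in a neighbourhood $\calU$ of $p_0$.

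The period of the new end varies with $\e$, so we normalize it before differentiating. Fix $\lambda_*=(p_*,\e_*)$ with $p_*\in\calU$ and $0<|\e_*|<\e_0$. For $\lambda=(p,\e)$ near $\lambda_*$, write $X_\lambda$ and $F_\lambda$ for the objects of Step 1. Let $\Theta_\lambda$ be the diffeomorphism of $M$ which is the identity off $E_0$ and is given on $E_0$ by
\[
s\longmapsto s+\left(\frac{T(\e)}{T(\e_*)}-1\right)s\,\chi(s-s_0).
\]
Far out on $E_0$, the immersion $X_\lambda\circ\Theta_\lambda$ has $H=1$ and its differential has the fixed period $T(\e_*)$. The last paragraph of the proof of Lemma~\ref{le:nonlin} therefore shows that
\[
G(\lambda,a,w)=F_\lambda(a,w\circ\Theta_\lambda^{-1})\circ\Theta_\lambda
\]
is smooth in all its arguments.

Now take $\delta=5/4$. By (\ref{eq:sol}) and the implicit function theorem, $G$ has a smooth family of zeros $(a_\lambda,w_\lambda)$ for $\lambda$ near $\lambda_*$, of norm at most $C|\e_*|^{3/8}$. Once $T(\e)/T(\e_*)$ is close to $1$, the zeros $(a_\lambda,w_\lambda\circ\Theta_\lambda^{-1})$ of $F_\lambda$ obey a bound of the same form in the weaker norm with $\delta=6/5$. If $\e_0$ is small, they lie in the ball of radius $R$. By uniqueness they are the zeros which define $\Sig_\e(p)$, and so the family is smooth.

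\subsection{Step 4: Alexandrov embeddedness}

Suppose that $\Sig=\del Y$ is Alexandrov embedded and that $\e>0$. We first fill in $X_\e$. Near $p$, the manifold $Y$ is the region below a graph over the horizontal plane. Let $Q$ be the horizontal disk spanning the circle $s=S+2$ of $D$. By (\ref{eq:X}) and (\ref{eq:D}), the part $s\le S+2$ of $X_\e$ near $p$, together with $Q$, is a second graph, which agrees with the first outside a small disk. Replace the region below the first graph by the region below the second. Since $z'=\rho^2+\e>0$, the rest of $D$ bounds a solid half unduloid lying above $Q$, and we attach this along $Q$. The result is a properly immersed three-manifold $\iota:Y_\e\to\R^3$ with boundary $X_\e$. We give it the induced flat metric.

The inward normal segments of length $c\rho_\e$ form a collar of $\del Y_\e$, for a small $c$ independent of $\e$. Indeed, the principal curvatures are at most $C/\rho_\e$, so we need only see that distinct segments do not meet in $Y_\e$. Outside $E_0\cap\{s>S+3\}$ this is clear, because there $Y_\e$ is either the fixed manifold $Y$ or, at the scale $\rho_\e$, the region below an almost flat graph. For $s\ge S+2$, the normal of $D$ reaches the axis after a distance $\rho/\sin\phi\ge\rho$, at the height $z+\rho\cot\phi$, and
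\[
(z+\rho\cot\phi)'=2\e/\sin^2\phi>0 .
\]
Each point of the axis thus lies on the normals from just one circle of $D$, which must be the nearest one. So these segments minimize the distance to $D$ and do not meet off the axis. In particular none of them crosses the disk spanning a neck, and their initial parts stay in the attached solid or just below $Q$.

It remains to extend the displacement $Z_a+wN_\e$ to $Y_\e$. If $t$ is the distance to the boundary, extend $wN_\e$ over the collar as $(1-\chi(t/(c\rho_\e)))\,wN_\e$, and by zero elsewhere. Its gradient is at most $C(|w|+|\del w|)/\rho_\e$, which tends uniformly to $0$ with $\e$ by (\ref{eq:geom}) and (\ref{eq:sol}). Extend $Z_a$ over the solid tubes bounded by $E_1,\ldots,E_k$ by interpolating radially, in each cross-section, between its boundary values and their mean. This extension has gradient at most $C|a|$.

Adding the two extensions to $\iota$ gives an immersion of $Y_\e$ with boundary $\Sig_\e(p)$. It is proper, because along each tube the displacement grows by at most a small multiple of the axial distance. This proves (iv), and completes the proofs of Theorems~\ref{th:2} and~\ref{th:1}. \hfill$\Box$

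\begin{remark}
{\rm By (\ref{eq:D}), (\ref{eq:geom}) and (\ref{eq:sol}), the parametrization of $\Sig_\e(p)$ by $\Sig-\{p\}$ is quasiconformal, with dilatation tending to $1$ as $\e\to0$. So the conformal structure of $\Sig_\e(p)$ converges to that of $\Sig-\{p\}$. This is the limit used in the second part of \cite{MPP}.}
\end{remark}

\end{document}
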